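\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\Td}{\mathbb{T}_d}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvp}{\overset{\dP_{ann}}{\longrightarrow}}

\title{The Gaussian giant without exploration: a short proof for
supercritical level-sets of the free field on regular graphs}
\author{Claude}
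\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Consider the zero-average Gaussian Free Field on a uniform random $d$-regular
graph with $n$ vertices, and a level $h$ below the percolation threshold of the
field on the $d$-regular tree. Conchon-Kerjan proved that the largest component
of the level-set has $\eta(h)n+o(n)$ vertices, where $\eta(h)$ is the
percolation probability on the tree, and that the second largest has
$\Theta(\log n)$ vertices. We give a short and self-contained proof of this
theorem. Its main step is a first moment bound that excludes all components of
intermediate size: we lift each candidate component to the tree and compare two
Gaussian densities. The proof applies to every sequence of regular expanders
whose small sets are sparse.

\medskip
\noindent\textbf{Keywords:} Gaussian free field, level-set percolation, random
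regular graphs, expanders.\\
\textbf{MSC2020 subject classifications:} 60K35, 60G15, 05C80.

\section{Introduction}

\subsection{Overview}

The vertices at which a Gaussian Free Field (GFF) is at least $h$ form a
dependent site percolation. On the $d$-regular tree, Sznitman~\cite{Szn} showed
that this percolation has a threshold $h_\star\in(0,\infty)$. Ab\"acherli and
\v{C}ern\'y~\cite{AC1,AC2} found that the same threshold governs the
zero-average GFF on locally tree-like regular expanders. Above $h_\star$ all
components have at most logarithmic size, and below it a positive fraction of
the vertices lie in components of polynomial size.

For the uniform random regular graph, Conchon-Kerjan~\cite{CK} determined the
sizes of the two largest components throughout the supercritical phase. His
proof reveals the graph and an approximation of the field step by step. The
bound on the second component is the longest part, and uses an exploration in
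three phases. Here we prove the same theorem with a fixed graph and with no
exploration.

\subsection{Setting}\label{sec:setting}

Fix $d\geq3$. Let $\Td$ be the $d$-regular tree, with root $\circ$. Let $\Gn$
be a simple $d$-regular graph, possibly random, on a set $V_n$ of $n$ vertices.
The integer $n$ tends to infinity, through even values if $d$ is odd.

\medskip
\noindent\textbf{The field on the tree.}
Let $Q$ be the transition operator of the simple random walk on $\ell^2(\Td)$.
It is classical (see \cite{Kes} and \cite[Lemma~1.24]{Woe}) that
$\|Q\|=2\sqrt{d-1}/d<1$ and that the Green function $G_{\Td}:=(I-Q)^{-1}$ has
entries $(d-1)^{1-\operatorname{dist}(u,v)}/(d-2)$. The GFF $\varphi$ is the
centred Gaussian field with covariance $G_{\Td}$. Computing covariances shows
that it can be built from i.i.d.\ $\cN(0,1)$ variables $(\xi_v)_{v\in\Td}$ by
\begin{equation}\label{eq:rec}
\varphi(\circ)=\sqrt{\tfrac{d-1}{d-2}}\,\xi_\circ,\qquad
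\varphi(v)=\frac{\varphi(\overline v)}{d-1}+\sqrt{\tfrac{d}{d-1}}\,\xi_v
\quad(v\neq\circ),
\end{equation}
where $\overline v$ is the parent of $v$. We write $\dP$ and $\dE$ for its law
and expectation.

\medskip
\noindent\textbf{The field on the finite graph.}
Let $P$ be the transition matrix of the simple random walk on $\Gn$, and let
$J$ be the $n\times n$ matrix with all entries $1/n$. If $\Gn$ is connected, the
zero-average GFF $\psi$ is the centred Gaussian field with covariance
\[
G_n:=\int_0^\infty\big(e^{-t(I-P)}-J\big)\,dt .
\]
Thus $G_n$ vanishes on constants and equals $(I-P)^{-1}$ on their orthogonal
complement. If $\Gn$ is disconnected, we put $\psi=0$.

\medskip
\noindent\textbf{Quenched and annealed laws.}
We write $\dP^{\Gn}$ for probabilities given the graph, and $\dP_{ann}$ for the
joint law of the graph and the field. An event holds \emph{w.h.p.} if its
$\dP_{ann}$-probability tends to $1$.

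\subsection{Results}

Let $\cC^h_\circ$ be the component of $\circ$ in $\{\varphi\geq h\}$, which is
empty if $\varphi(\circ)<h$. Put
\[
\eta(h):=\dP(|\cC^h_\circ|=\infty),\qquad h_\star:=\sup\{h:\eta(h)>0\}.
\]
Let $\cC^h_x$ be the component of $x\in V_n$ in $\{\psi\geq h\}$, and let
$\cC_1^{(n)}$ and $\cC_2^{(n)}$ be the largest and second largest components of
this set. The following is Theorem~1.1 of~\cite{CK}.

\begin{theorem}\label{thm:main}
Let $\Gn$ be a uniform random $d$-regular graph and let $h<h_\star$. Then
\begin{equation}\label{eq:giant}
|\cC_1^{(n)}|/n\cvp\eta(h),
\end{equation}
and there is a constant $K_0>0$, depending only on $d$ and $h$, such that
\begin{equation}\label{eq:second}
\dP_{ann}\big(K_0^{-1}\log n\leq|\cC_2^{(n)}|\leq K_0\log n\big)
\longrightarrow1.
\end{equation}
\end{theorem}

We use only two properties of the graph. Call $\Gn$
\textbf{$(\delta,\eps)$-sparse} if every set $U$ of at most $\eps n$ vertices
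spans at most $(1+\delta)|U|$ edges. Call the sequence $(\Gn)$ \textbf{good} if:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} there is $\beta>0$ such that w.h.p.\ the spectral gap
$1-\lambda_2(P)$ is at least $\beta$;
\item\label{II} for every $\delta>0$ there is $\eps>0$ such that w.h.p.\ $\Gn$
is $(\delta,\eps)$-sparse.
\end{enumerate}
Uniform random regular graphs form a good sequence, with $\beta$ depending only
on $d$ (Proposition~\ref{prop:good}). So Theorem~\ref{thm:main} is a special
case of the next statement.

\begin{theorem}\label{thm:general}
Let $(\Gn)$ be a good sequence, random or deterministic, and let $h<h_\star$.
Then \eqref{eq:giant} and \eqref{eq:second} hold, with $K_0$ depending only on
$d$, $h$ and $\beta$.
\end{theorem}

The local limit of $\cC_1^{(n)}$ also follows (Remark~\ref{rem:local}). We do
not revisit the results of~\cite{CK} on the core, the kernel and distances.

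\subsection{Discussion and open questions}

\textbf{Other proofs for the GFF.}
\v{C}ern\'y~\cite{Cer} proved \eqref{eq:giant} and $|\cC_2^{(n)}|=o(n)$ for
deterministic locally tree-like expanders. He starts from the components of
polynomial size found in~\cite{AC2}, shows that they survive a perturbation of
the field, and merges them by sprinkling. The extraction of an i.i.d.\ field
from $\psi$ (Lemma~\ref{lem:noise}) is taken from his paper, where it is part of
a decomposition inspired by~\cite{DGRS}. That decomposition also approximates
the field by one of finite range, as our Lemma~\ref{lem:poly} does for the
covariance.

Goswami and Pal~\cite{GP} recently proved a logarithmic upper bound for the
second cluster of the \emph{metric graph} level-sets, on all bounded-degree
expanders. This is a different percolation model, with threshold $0$, and their
proof uses a martingale along a continuous exploration of the cluster. They
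merge large clusters by combining an extracted i.i.d.\ field with Menger's
theorem, and Section~\ref{sec:sprinkle} does the same. For the vertex
level-sets, we know of no earlier proof of \eqref{eq:second} other than the one
in~\cite{CK}.

\medskip
\noindent\textbf{Bernoulli percolation.}
Our overall plan is the classical one for random graphs: exclude intermediate
sizes, count the vertices in small components, and sprinkle. Sprinkling along
disjoint paths in an expander goes back to Alon, Benjamini and
Stacey~\cite{ABS}. Diskin and Krivelevich~\cite{DK} obtained a logarithmic
second component for bond percolation from expansion and a sparsity condition
like \ref{II}, which they need only for sets of polylogarithmic size. The
argument for Proposition~\ref{prop:good}(b) is theirs. To our knowledge, the new
steps here are the weighted count of Proposition~\ref{prop:tree} and its
transfer to the finite graph in Section~\ref{sec:gap}.

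\medskip
\noindent\textbf{The role of sparsity.}
For Bernoulli percolation, expansion and large girth do not force a logarithmic
second component~\cite{KLS}. It is conjectured in~\cite{CK} that they do not
force \eqref{eq:second} either. We leave this open. By
Theorem~\ref{thm:general}, a counterexample must violate \ref{II}.

\subsection{Proof outline}

The central estimate is that $\dP^{\Gn}(|\cC_x^h|=k)$ is exponentially small in
$k$, for all $k$ up to $\eps n$. It rests on two observations.
\begin{enumerate}[label=\arabic*)]
\item On $\Td$, large finite components are exponentially unlikely, even if a
small fraction of the constraints that define them is dropped. This follows from
the strict convexity of $t\mapsto t^{d-1}$.
\item By sparsity, a connected set $S\subseteq V_n$ and its boundary can be
lifted to $\Td$ so that most vertices keep the same surroundings. On those
vertices the covariance matrices of $\psi$ and $\varphi$ are close in operator
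norm. Hence the probability that $S$ is a component is bounded by a probability
of the kind in 1), at a small exponential cost.
\end{enumerate}
The estimate shows that w.h.p.\ each component has size $O(\log n)$ or more than
$\eps n$. A local computation then shows that the large components cover
$\eta(h)n+o(n)$ vertices. There are at most $1/\eps$ of them, so a crude
sprinkling merges them. The lower bound in \eqref{eq:second} comes from
$\sqrt n$ conditionally independent attempts to create a component.

\subsection{Plan of the rest of the paper}

Section~\ref{sec:basic} collects elementary facts about the graph and the field.
Sections~\ref{sec:tree} and~\ref{sec:gap} carry out steps 1) and 2). We prove
\eqref{eq:giant} in Section~\ref{sec:giant} and \eqref{eq:second} in
Section~\ref{sec:unique}. The Appendix checks the graph properties.

\subsection{Further definitions}

For a vertex set $S$ in $\Gn$ or $\Td$, let $B(S,r)$ be the set of vertices
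within distance $r$ of $S$. Note that $|B(S,r)|\leq d^{r+1}|S|$. Put
$\overline S:=B(S,1)$ and $\partial S:=\overline S\setminus S$, so that
$|\overline S|\leq(d+1)|S|$. The \emph{subtree from} $v\in\Td$ consists of $v$
and its descendants. We write $\|\cdot\|$ for the $\ell^2$ operator norm.
Inequalities between symmetric matrices are inequalities of quadratic forms.

\section{Basic properties}\label{sec:basic}

\subsection{Good sequences}

The following standard facts are proved in the Appendix.

\begin{proposition}\label{prop:good}
\emph{(a)} Uniform random $d$-regular graphs form a good sequence, with $\beta$
depending only on $d$.

\emph{(b)} For a good sequence and a fixed $r$, the proportion of vertices $x$
such that $B(x,r)$ spans a cycle tends to $0$ in probability.
\end{proposition}

From now on, $(\Gn)$ is a good sequence. Decreasing $\beta$ if necessary, we
assume that $\beta\leq1-\|Q\|$. We discard the event, of vanishing probability,
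that the spectral gap is less than $\beta$. In particular $\Gn$ is connected.

\subsection{The GFF on $\Gn$}

\begin{lemma}[\textbf{Polynomial approximation}]\label{lem:poly}
For every $\theta>0$ there is a polynomial $p$, depending only on $\beta$ and
$\theta$, such that
\[
\|G_n-p(P)+p(1)J\|\leq\theta\qquad\text{and}\qquad\|G_{\Td}-p(Q)\|\leq\theta .
\]
\end{lemma}

\begin{proof}
By Weierstrass' theorem, choose $p$ with $|p(t)-(1-t)^{-1}|\leq\theta$ on
$[-1,1-\beta]$. This interval contains the spectrum of $Q$, and that of $P$ on
the orthogonal complement of the constants. Both $G_n$ and $p(P)-p(1)J$ vanish
on constants. The spectral theorem gives the two bounds.
\end{proof}

\begin{lemma}[\textbf{Extracting a white noise}]\label{lem:noise}
Given $\Gn$, we can write
\[
\psi=X-\overline Z,\qquad X:=\chi+Z,\qquad
\overline Z:=\frac1n\sum_{x\in V_n}Z(x),
\]
where the $Z(x)$ are i.i.d.\ $\cN(0,1/2)$ and $\chi$ is a Gaussian field
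independent of $Z$. Moreover:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\overline Z\to0$ in probability;
\item for every non-empty $U\subseteq V_n$, we have
$\sum_{x\in U}(1+\chi(x)^2)\leq3|U|/\beta$ with $\dP^{\Gn}$-probability at least
$1-2/|U|$;
\item for every bounded interval $D$ of positive length, there is $K=K(D)$ such
that $\dP^{\Gn}(X(x)\in D\mid\chi)\geq e^{-K(1+\chi(x)^2)}$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $G_n$ lie in $[1/2,1/\beta]$. So the spectrum of
$G_n-\frac12(I-J)$ lies in $[0,1/\beta]$, and we let $\chi$ be centred with this
covariance. Since $Z-\overline Z$ has covariance $\frac12(I-J)$, the field
$X-\overline Z$ has covariance $G_n$.

Part (a) holds because $\overline Z$ has variance $1/(2n)$. For (b), the
covariance $\Lambda$ of $\chi$ on $U$ has norm at most $1/\beta$. Hence
$\sum_U\chi(x)^2$ has mean at most $|U|/\beta$ and variance
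$2\operatorname{tr}\Lambda^2\leq2|U|/\beta^2$. Apply Chebyshev's inequality and
use $\beta\leq1$. For (c), the conditional density of $X(x)$ at $t$ is a
constant times $e^{-(t-\chi(x))^2}\geq e^{-2t^2-2\chi(x)^2}$.
\end{proof}

We will combine this lemma with the following consequence of Jensen's
inequality. If $N$ independent trials succeed with probabilities at least
$e^{-c_1},\dots,e^{-c_N}$, then all of them fail with probability at most
\begin{equation}\label{eq:trials}
\exp\Big(-\sum_{i=1}^N e^{-c_i}\Big)\leq
\exp\big(-Ne^{-(c_1+\dots+c_N)/N}\big).
\end{equation}

\section{The Gaussian Free Field on $\Td$}\label{sec:tree}

Let $\cT$ be the family of finite connected subsets of $\Td$ that contain
$\circ$. For $T\in\cT$ and $W\subseteq\overline T$, define the event
\[
\cE_h(T,W):=\{\varphi\geq h\text{ on }W\cap T,\ \varphi<h\text{ on }
W\setminus T\}.
\]
For $W=\overline T$ this is the event $\{\cC^h_\circ=T\}$. For smaller $W$, the
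constraints outside $W$ are dropped. We control all these events with one
weight. For $w\in(0,1)$, put
\[
Y_h(T):=\prod_{u\in T}\big(\one_{\varphi(u)\geq h}+w\big)
\prod_{u\in\partial T}\big(\one_{\varphi(u)<h}+w\big).
\]
Every factor is at least $w$, and on $\cE_h(T,W)$ the factors indexed by $W$
equal $1+w$. Therefore
\begin{equation}\label{eq:defects}
\dP(\cE_h(T,W))\leq(1+w)^{-|W|}\,w^{-|\overline T\setminus W|}\,\dE[Y_h(T)].
\end{equation}

\begin{proposition}\label{prop:tree}
Let $h_0<h_1<h_\star$. There is $w\in(0,1)$ such that for all $h\in[h_0,h_1]$,
\[
\sum_{T\in\cT}\dE[Y_h(T)]\leq2^{d+1}.
\]
\end{proposition}

As for the total progeny of a Galton--Watson tree, we bound the sum by a
supersolution of its recursion. The supersolution is built from the extinction
probability, whose fixed point equation \eqref{eq:q} is studied in~\cite{AC1}.

\begin{proof}
\textbf{Step 1: the extinction probability.}
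Let $Lf(a):=\dE\big[f\big(\frac{a}{d-1}+\sqrt{\frac d{d-1}}\,\xi\big)\big]$ with
$\xi\sim\cN(0,1)$. Take $v\neq\circ$ and run \eqref{eq:rec} in the subtree from
$v$, starting from $\varphi(v)=a$. Let $q_h(a)$ be the probability that the
component of $v$ in $\{\varphi\geq h\}$ within this subtree is finite (possibly
empty). Then
\begin{equation}\label{eq:q}
q_h(a)=\one_{a<h}+\one_{a\geq h}\,(Lq_h(a))^{d-1}.
\end{equation}
Raising $a$ raises the field in the whole subtree. So $q_h(a)$ and $Lq_h(a)$ are
non-increasing in $a$, and they are non-decreasing in $h$. Consequently
\[
Lq_h(a)\leq t_0:=Lq_{h_1}(h_0)\qquad\text{for }h\in[h_0,h_1]\text{ and }a\geq h.
\]
We have $t_0<1$. Otherwise $q_{h_1}=1$ almost everywhere, since the Gaussian
density is positive, and this would give $\eta(h_1)=0$.

\smallskip
\textbf{Step 2: a supersolution.}
The function $t\mapsto t^{d-1}$ is strictly convex and $t_0<1$. By compactness,
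there is $\sigma\in(0,1)$ such that
\begin{equation}\label{eq:convex}
\Big(\frac{1+t}2+\sigma\Big)^{d-1}\leq\frac{1+t^{d-1}}2
\qquad\text{for all }t\in[0,t_0].
\end{equation}
Put $w:=2^{-d}\sigma$ and fix $h\in[h_0,h_1]$. Define a monotone operator $R$ on
non-negative functions, and a function $f\leq2$, by
\[
RF(a):=(\one_{a<h}+w)+(\one_{a\geq h}+w)\,(LF(a))^{d-1},\qquad
f:=\frac{1+q_h}2+\sigma .
\]
The terms of $Rf$ that contain $w$ add up to at most $w(1+2^{d-1})\leq\sigma$.
Using \eqref{eq:convex} with $t=Lq_h(a)$, and then \eqref{eq:q}, we obtain
\[
Rf(a)\leq\one_{a<h}+\one_{a\geq h}\,\frac{1+(Lq_h(a))^{d-1}}2+\sigma=f(a).
\]

\textbf{Step 3: summing over $T$.}
Let $v\neq\circ$ be a vertex whose parent is in $T$. The part of $T$ in the
subtree from $v$ is either empty or a connected set containing $v$. For each
possible part, take the product of the factors of $Y_h(T)$ indexed by this
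subtree, and its expectation given $\varphi(v)=a$. Let $F_j(a)$ be the sum of
these expectations over all parts with at most $j$ generations.

The empty part has $v\in\partial T$, so $F_0(a)=\one_{a<h}+w\leq f(a)$. A
non-empty part is specified by its parts in the subtrees from the $d-1$ children
of $v$, and the fields on these subtrees are independent given $\varphi(v)$.
Hence $F_{j+1}=RF_j$, and by induction $F_j\leq f\leq2$ for all $j$. The root
has $d$ children, so the sum of $\dE[Y_h(T)]$ over those $T$ with at most $j+1$
generations is
\[
\dE\big[(\one_{\varphi(\circ)\geq h}+w)\,(LF_j(\varphi(\circ)))^d\big]
\leq2^{d+1}.
\]
Let $j\to\infty$.
\end{proof}

The next fact is known~\cite[Theorem~3.1]{AC1}, but it is now immediate.

\begin{corollary}\label{cor:cont}
The function $\eta$ is continuous on $(-\infty,h_\star)$.
\end{corollary}

\begin{proof}
Take $W=\overline T$ in \eqref{eq:defects} and sum over $|T|=k$. This gives
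$\dP(|\cC^h_\circ|=k)\leq2^{d+1}(1+w)^{-k}$ for $k\geq1$ and $h\in[h_0,h_1]$. So
the series $1-\eta(h)=\sum_{k\geq0}\dP(|\cC^h_\circ|=k)$ converges uniformly on
$[h_0,h_1]$. Each term is continuous in $h$, since it involves finitely many
Gaussian variables, none of which has an atom.
\end{proof}

\section{Components of intermediate size}\label{sec:gap}

This section proves the central estimate.

\begin{proposition}\label{prop:gap}
Let $h<h_\star$. There are $c,\eps,K_1>0$, with $c$ depending only on $d$ and
$h$, such that w.h.p.\ the graph $\Gn$ satisfies
\[
\dP^{\Gn}(k\leq|\cC^h_x|\leq\eps n)\leq K_1e^{-ck}
\qquad\text{for all }x\in V_n\text{ and }k\geq1.
\]
\end{proposition}

\subsection{Lifting a connected set}

Fix $x\in V_n$ and a covering map $\pi:\Td\to\Gn$ with $\pi(\circ)=x$. This
means that $\pi$ maps the neighbours of each vertex $u$ bijectively onto the
neighbours of $\pi(u)$. Each walk in $\Gn$ from $\pi(u)$ is then the image of
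exactly one walk in $\Td$ from $u$, so
\begin{equation}\label{eq:cover}
P^j(\pi(u),y)=\sum_{v:\,\pi(v)=y}Q^j(u,v).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $r\geq1$ and $\alpha\in(0,1)$, and put $\delta:=\alpha/(4(d+1)d^{2r+4})$.
Suppose that $\Gn$ is $(\delta,\eps_0)$-sparse. Let $S\ni x$ be a connected set
of $k$ vertices, where $1/\delta\leq k\leq\eps_0d^{-r-2}n$. Then there are
$T\in\cT$ and $W\subseteq\overline T$ such that
\[
\pi(T)=S,\qquad|\overline T\setminus W|\leq\alpha k,\qquad
\pi\text{ is injective on }T\cup B(W,r).
\]
\end{lemma}

\begin{proof}
Let $U:=B(S,r+1)$, so that $1/\delta\leq|U|\leq d^{r+2}k\leq\eps_0n$. Take a
spanning tree of $S$ and extend it to a spanning tree $\tau$ of $U$. Call the
other edges spanned by $U$ \emph{surplus} edges. By sparsity, their number is at
most $\delta|U|+1\leq2\delta|U|$.

Lifting the paths of $\tau$ that start at $x$ gives a map $\iota:U\to\Td$ with
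$\iota(x)=\circ$ and $\pi\circ\iota=\mathrm{id}$, which sends edges of $\tau$ to
edges. In particular $\pi$ is injective on $\iota(U)$. Put $T:=\iota(S)$. Then
$T\in\cT$ and $\pi(T)=S$.

Let $S'$ be the set of vertices of $S$ within distance $r+1$ of an endpoint of a
surplus edge. Then $|S'|\leq4\delta|U|d^{r+2}\leq4\delta d^{2r+4}k$. Put
$W:=B(\iota(S\setminus S'),1)$. Since
$\overline T\setminus W\subseteq B(\iota(S'),1)$, we have
$|\overline T\setminus W|\leq(d+1)|S'|\leq\alpha k$.

Finally, let $y\in S\setminus S'$ and consider a walk in $\Td$ of length at most
$r+1$ from $\iota(y)$. Its projection stays in $U$ and uses no surplus edge, so
it is a walk in $\tau$. By uniqueness of lifts, the original walk is the image
under $\iota$ of its projection. Hence $T\cup B(W,r)\subseteq\iota(U)$, where
$\pi$ is injective.
\end{proof}

\subsection{Comparing the two fields}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
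\textbf{Step 1: constants.}
Choose $h_0<h<h_1<h_\star$, and let $w$ be given by
Proposition~\ref{prop:tree}. Choose $\rho>1$, and then $\alpha\in(0,1)$, so that
\[
\rho^2\leq1+w,\qquad h':=h/\sqrt\rho\in[h_0,h_1],\qquad
w^{-\alpha}\leq\sqrt\rho .
\]
Let $p$ be given by Lemma~\ref{lem:poly} for $\theta:=(1-\rho^{-1})/6$, and let
$r:=1+\deg p$. Let $\delta$ be as in Lemma~\ref{lem:lift}. By \ref{II}, there is
$\eps_0>0$ such that w.h.p.\ $\Gn$ is $(\delta,\eps_0)$-sparse. Fix such a
graph. Choose $\eps>0$ with $\eps\leq\eps_0d^{-r-2}$ and
$(d+1)|p(1)|\eps\leq\theta$.

Let $1/\delta\leq k\leq\eps n$, let $S\ni x$ be a connected set of $k$ vertices,
and take $T$ and $W$ from Lemma~\ref{lem:lift}. We have $|T|=k$ and
$|\overline T|=(d-1)k+2$, so $k\leq|W|\leq(d+1)k$.

\smallskip
\textbf{Step 2: covariances.}
Let $\Sigma$ and $\Sigma'$ be the covariance matrices of
$(\psi(\pi(u)))_{u\in W}$ and $(\varphi(u))_{u\in W}$. They are principal
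submatrices of $G_n$ and $G_{\Td}$. Since $\pi$ is injective on $B(W,r)$,
equation \eqref{eq:cover} gives $P^j(\pi(u),\pi(v))=Q^j(u,v)$ for $u,v\in W$ and
$j\leq r$. So the corresponding submatrices of $p(P)$ and $p(Q)$ are equal. The
submatrix of $J$ has norm $|W|/n$. By Lemma~\ref{lem:poly},
\[
\|\Sigma-\Sigma'\|\leq2\theta+|p(1)|\,|W|/n\leq3\theta .
\]
Also $\Sigma'\geq\frac12I$, because $I-Q\leq2I$. Hence
$(1-6\theta)\Sigma'\leq\Sigma\leq(1+6\theta)\Sigma'$, and so
\[
\rho^{-1}\Sigma'\leq\Sigma\leq\rho\,\Sigma'.
\]
It follows that $\Sigma^{-1}\geq(\rho\Sigma')^{-1}$ and
$\det\Sigma\geq\rho^{-2|W|}\det(\rho\Sigma')$. Therefore the density of
$(\psi(\pi(u)))_{u\in W}$ is everywhere at most $\rho^{|W|}$ times the density
of $(\sqrt\rho\,\varphi(u))_{u\in W}$.

\smallskip
\textbf{Step 3: the first moment.}
The map $\pi$ sends $W\cap T$ into $S$. It sends $W\setminus T$ into
$\partial S$, since it is injective on $T\cup W$. So on the event
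$\{\cC^h_x=S\}$, we have $\psi\circ\pi\geq h$ on $W\cap T$ and $\psi\circ\pi<h$
on $W\setminus T$. By Step 2 and \eqref{eq:defects},
\[
\dP^{\Gn}(\cC^h_x=S)\leq\rho^{|W|}\,\dP(\cE_{h'}(T,W))
\leq\Big(\frac{\rho}{1+w}\Big)^{|W|}w^{-\alpha k}\,\dE[Y_{h'}(T)]
\leq\rho^{-k/2}\,\dE[Y_{h'}(T)].
\]
Distinct sets $S$ have distinct lifts $T$, because $\pi(T)=S$. Summing over $S$
and applying Proposition~\ref{prop:tree}, we get
\[
\dP^{\Gn}(|\cC^h_x|=k)\leq2^{d+1}\rho^{-k/2}\qquad
\text{for }1/\delta\leq k\leq\eps n .
\]
Sum this geometric bound, put $c:=\frac12\log\rho$, and take $K_1$ large enough
to cover the values $k<1/\delta$ as well.
\end{proof}

\section{Existence of a giant component}\label{sec:giant}

We count the vertices in components of linear size, and then show that these
components merge when the level is lowered slightly.

\subsection{Vertices in large components}

Let $N^h_k$ be the number of $x\in V_n$ with $|\cC^h_x|\geq k$, and let
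$\eta_k(h):=\dP(|\cC^h_\circ|\geq k)$. Note that $\eta_k(h)\downarrow\eta(h)$ as
$k\to\infty$.

\begin{lemma}\label{lem:lln}
For fixed $h$ and $k$, we have $N^h_k/n\cvp\eta_k(h)$.
\end{lemma}

\begin{proof}
The event $\{|\cC^h_x|\geq k\}$ is determined by the field on $B(x,k)$. Let
$x,y$ be independent uniform vertices. Fix $\theta>0$, let $p$ be as in
Lemma~\ref{lem:poly}, and let $r:=1+\deg p$. By
Proposition~\ref{prop:good}(b), w.h.p.\ $B(x,k+r)$ and $B(y,k+r)$ are disjoint
and span trees. In that case, counting walks shows that the restriction of
$p(P)$ to $B(x,k)\cup B(y,k)$ is the direct sum of two copies of the restriction
of $p(Q)$ to $B(\circ,k)$. So the covariance matrix of $\psi$ on
$B(x,k)\cup B(y,k)$ is within $2\theta+|p(1)|/n$, entry by entry, of that of two
independent copies of $\varphi$ on $B(\circ,k)$.

Here $\theta$ is arbitrary. At a non-degenerate covariance matrix, a centred
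Gaussian law is continuous in total variation as a function of its covariance.
It follows that $\dP_{ann}(|\cC^h_x|\geq k)\to\eta_k(h)$ and
$\dP_{ann}(|\cC^h_x|\geq k,\,|\cC^h_y|\geq k)\to\eta_k(h)^2$. These are the
first two moments of $N^h_k/n$.
\end{proof}

\begin{corollary}\label{cor:mass}
Let $h<h_\star$ and let $\eps$ be given by Proposition~\ref{prop:gap}. The
number $M^h$ of vertices $x$ with $|\cC^h_x|>\eps n$ satisfies
$M^h/n\cvp\eta(h)$.
\end{corollary}

\begin{proof}
For $k\leq\eps n$, the difference $N^h_k-M^h$ counts the vertices $x$ with
$k\leq|\cC^h_x|\leq\eps n$. By Proposition~\ref{prop:gap}, w.h.p.\ its
expectation given $\Gn$ is at most $K_1e^{-ck}n$. Apply Markov's inequality and
Lemma~\ref{lem:lln}, letting first $n$ and then $k$ tend to infinity.
\end{proof}

\subsection{Merging the large components}\label{sec:sprinkle}

\begin{proposition}\label{prop:merge}
Let $h<h'$ and $\eps>0$. W.h.p., all components of $\{\psi\geq h'\}$ with more
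than $\eps n$ vertices lie in a single component of $\{\psi\geq h\}$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:noise}. Put $s:=(h'-h)/3$, $O:=\{X\geq h+2s\}$ and
$O':=\{X\geq h+s\}$. W.h.p.\ $|\overline Z|\leq s$, and then
\[
\{\psi\geq h'\}\subseteq O\subseteq O'\subseteq\{\psi\geq h\}.
\]
So it suffices to show that w.h.p.\ any two components $A,A'$ of $O$ with more
than $\eps n$ vertices are joined by a path in $O'$.

Condition on $\Gn$, $\chi$ and $O$. By Lemma~\ref{lem:noise}(b), we may assume
that $\sum_{x\in V_n}(1+\chi(x)^2)\leq3n/\beta$. The events $\{x\in O'\}$ are
conditionally independent, and each has probability at least
$e^{-K(1+\chi(x)^2)}$. This is trivial for $x\in O$. For $x\notin O$, it follows
from Lemma~\ref{lem:noise}(c) with $D=[h+s,h+2s)$.

We claim that $A$ and $A'$ are joined by at least $\gamma n$ vertex-disjoint
paths of $\Gn$, where $\gamma:=\beta\eps/3$. Let $H$ be a vertex set that meets
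every path from $A$ to $A'$. Consider the union of the components of $\Gn-H$
that meet $A$, and the corresponding union for $A'$. These two sets are
disjoint, so one of them, say $U$, has $\eps n-|H|\leq|U|\leq n/2$. Every edge
leaving $U$ ends in $H$, so the spectral gap gives
\[
|H|\geq\langle\one_U,(I-P)\one_U\rangle\geq\beta|U|\Big(1-\frac{|U|}n\Big)
\geq\frac\beta2(\eps n-|H|).
\]
Thus $|H|\geq\gamma n$, and the claim follows from Menger's theorem.

Apply \eqref{eq:trials} to these paths, with $c_i$ the sum of $K(1+\chi(x)^2)$
along the $i$-th path. Since $\sum_ic_i\leq3Kn/\beta$, the conditional
probability that none of the paths lies in $O'$ is at most
$\exp(-\gamma ne^{-3K/(\beta\gamma)})$. This tends to $0$, and there are at most
$\eps^{-2}$ pairs $A,A'$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:giant}]
Let $\zeta>0$. By Corollary~\ref{cor:cont}, there is $h'\in(h,h_\star)$ with
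$\eta(h')>\eta(h)-\zeta$. Apply Corollary~\ref{cor:mass} at level $h'$, and
Proposition~\ref{prop:merge} with the same $\eps$. W.h.p.\ they give
$|\cC_1^{(n)}|\geq M^{h'}\geq(\eta(h)-\zeta)n$.

Conversely, choose $k$ with $\eta_k(h)<\eta(h)+\zeta$. By Lemma~\ref{lem:lln},
w.h.p.\ $|\cC_1^{(n)}|\leq\max(k,N^h_k)\leq(\eta(h)+\zeta)n$.
\end{proof}

\begin{remark}[\textbf{Local limit}]\label{rem:local}
Fix $j\geq1$ and a finite rooted tree $t$. For $k\geq j$, the proof of
Lemma~\ref{lem:lln} applies unchanged to the event that $|\cC^h_x|\geq k$ and
the ball of radius $j$ around $x$ in $\cC^h_x$ is isomorphic to $t$. By
\eqref{eq:giant}, w.h.p.\ the set $\{x:|\cC^h_x|\geq k\}$ consists of
$\cC_1^{(n)}$ and $(\eta_k(h)-\eta(h)+o(1))n$ further vertices. Letting
$k\to\infty$ shows that $\cC_1^{(n)}$ converges locally in probability to
$\cC^h_\circ$ conditioned to be infinite. This is Theorem~1.3 of~\cite{CK}.
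\end{remark}

\section{Uniqueness of the giant component}\label{sec:unique}

It remains to prove the two bounds in \eqref{eq:second}.

\subsection{Upper bound}

Let $c,\eps,K_1$ be given by Proposition~\ref{prop:gap}. If
$|\cC_2^{(n)}|>\eps n$, then $M^h-|\cC_1^{(n)}|>\eps n$. By \eqref{eq:giant} and
Corollary~\ref{cor:mass}, this has vanishing probability. By
Proposition~\ref{prop:gap} and a union bound over $x$, the probability that some
component has size between $2c^{-1}\log n$ and $\eps n$ is at most
$K_1/n+o(1)$. Hence w.h.p.\ $|\cC_2^{(n)}|\leq2c^{-1}\log n$. \qed

\subsection{Lower bound}

Let $K$ be a constant for which Lemma~\ref{lem:noise}(c) holds with both
$D=[h+1,h+2]$ and $D=[h-2,h-1)$. Put $N:=\lfloor\sqrt n\rfloor$ and
$m:=\lfloor a\log n\rfloor$, where $a>0$ satisfies
\[
2a\log d<\tfrac12\qquad\text{and}\qquad3K(d+1)a/\beta<\tfrac12 .
\]
For large $n$ we have $Nd^{2m+1}\leq n$. So we can greedily choose vertices
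$x_1,\dots,x_N$ at mutual distances greater than $2m$. For each $i$, choose a
connected set $S_i\ni x_i$ of $m$ vertices. The sets
$\overline{S_i}\subseteq B(x_i,m)$ are disjoint, and their union $U$ has
$N\leq|U|\leq(d+1)mN$. By Lemma~\ref{lem:noise}(b), w.h.p.
\begin{equation}\label{eq:energy}
\sum_{x\in U}(1+\chi(x)^2)\leq3(d+1)mN/\beta .
\end{equation}

Say that trial $i$ succeeds if $X\in[h+1,h+2]$ on $S_i$ and $X\in[h-2,h-1)$ on
$\partial S_i$. Given $\Gn$ and $\chi$, the trials are independent. On the event
\eqref{eq:energy}, Lemma~\ref{lem:noise}(c) and \eqref{eq:trials} show that they
all fail with conditional probability at most
\[
\exp\big(-Ne^{-3K(d+1)m/\beta}\big)\longrightarrow0 .
\]
So w.h.p.\ some trial $i$ succeeds and $|\overline Z|\leq1$. Then $S_i$ is a
component of $\{\psi\geq h\}$ with $m$ vertices. By \eqref{eq:giant}, w.h.p.\ it
is not the largest one, and therefore $|\cC_2^{(n)}|\geq m$.

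This proves \eqref{eq:second} with $K_0:=\max(2/c,2/a)$, and completes the proof
of Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

\appendix
\section{Appendix: proof of Proposition~\ref{prop:good}}

\textbf{Part (a).}
Bollob\'as~\cite{Bol88} proved that for each $d\geq3$ there is $b>0$ such that,
w.h.p., every set $U$ of at most $n/2$ vertices of the random $d$-regular graph
has at least $b|U|$ outgoing edges. By Cheeger's
inequality~\cite[Theorem~2.4]{HLW}, the spectral gap is then at least
$b^2/(2d^2)$. This gives \ref{I}.

For \ref{II}, attach $d$ half-edges to each vertex and pair all half-edges
uniformly at random. The resulting multigraph is simple with probability bounded
away from $0$, and conditionally on being simple it is a uniform $d$-regular
graph~\cite{Bol80}. So it suffices to prove \ref{II} for this multigraph.

Let $|U|=s\leq n/2$ and $j:=\lceil(1+\delta)s\rceil$. If $U$ spans at least $j$
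edges, then $2j\leq ds$, and there are $j$ half-edges at $U$ that belong to $j$
distinct edges inside $U$. There are at most $2^{ds}$ choices for these
half-edges. When their partners are revealed one at a time, each lies at $U$
with conditional probability at most $ds/(dn-2j)\leq2s/n$. So, for
$\eps\leq1/2$, the multigraph fails to be $(\delta,\eps)$-sparse with
probability at most
\[
\sum_{1\leq s\leq\eps n}\Big(\frac{en}s\Big)^s2^{ds}
\Big(\frac{2s}n\Big)^{(1+\delta)s}
=\sum_{1\leq s\leq\eps n}\Big(e\,2^{d+1}\Big(\frac{2s}n\Big)^\delta\Big)^s .
\]
Choose $\eps$ so small that $e\,2^{d+1}(2\eps)^\delta\leq1/2$. The sum then
tends to $0$ by dominated convergence.

\medskip
\noindent\textbf{Part (b).}
Call a cycle \emph{short} if its length is at most $2r+1$. If $B(x,r)$ spans a
cycle, then it spans a short one, as one sees from a breadth-first tree rooted
at $x$.

Fix $\ell\geq1$. Two distinct short cycles within distance $2\ell$ of each other
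would give a set $U$ of at most $4r+2+2\ell$ vertices that spans at least
$|U|+1$ edges. By \ref{II} with $\delta<1/(4r+2+2\ell)$, w.h.p.\ there is no
such set. The $\ell$-neighbourhoods of the short cycles are then disjoint. Each
has at least $\ell$ vertices, since w.h.p.\ $\Gn$ is connected by \ref{I}. So
there are at most $n/\ell$ short cycles, and at most $d^{r+1}n/\ell$ vertices
$x$ such that $B(x,r)$ spans a cycle. Since $\ell$ is arbitrary, the claim
follows. \qed

\end{document}
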